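\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uns}{\mathrm{u}}
\newcommand{\sta}{\mathrm{s}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}

\title{A convergent Stokes factor for the heteroclinic breakdown\\ in the Hopf-zero singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
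\maketitle

\begin{abstract}
We study the exponentially small distance between the one-dimensional invariant manifolds in an analytic unfolding of the Hopf-zero singularity. We prove that it is the product of an explicit function of the equilibria and their eigenvalues, the modulus of a \emph{convergent} power series in the parameters, and a factor which tends to one. We also obtain a Gevrey expansion of the splitting to all orders. No condition is imposed on the Stokes constant, and the results hold for all small parameters for which there are two equilibria. It follows that the connection survives exactly on an analytic set of parameters, and that the splitting obeys a dichotomy conjectured by Kristiansen.
\end{abstract}

\section{Introduction and main result}

An equilibrium of a vector field in $\R^3$ is a Hopf-zero singularity if its eigenvalues are $0$ and $\pm i\alpha_0$, with $\alpha_0>0$. After normalizing the quadratic terms, a generic real analytic unfolding takes the form (see \cite{BCS13})
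\begin{equation}\label{system}
\begin{aligned}
\dot x&=x(\nu-\beta_1z)+y(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3z)+O_3,\\
\dot y&=-x(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3z)+y(\nu-\beta_1z)+O_3,\\
\dot z&=-\mu+z^2+\gamma_2(x^2+y^2)+\gamma_3\mu^2+\gamma_4\nu^2+\gamma_5\mu\nu+O_3,
\end{aligned}
\end{equation}
where $O_3$ stands for analytic terms of order three in $(x,y,z,\mu,\nu)$. On one side of a curve tangent to $\mu=0$ there are two equilibria $S_\pm$ near the origin, at heights $z_-<z_+$. If $\beta_1>0$ and $\nu/\sqrt\mu$ is not too large they are saddle-foci, and in every truncated normal form the one-dimensional unstable manifold of $S_+$ is also the stable manifold of $S_-$. This connection has to break before Shilnikov homoclinic orbits can appear \cite{BV84,BIS20}.

Let $d$ be the distance between the two manifolds in the plane $z=0$. Building on \cite{BS06,BS08}, Baldom\'a, Castej\'on and Seara \cite{BCS13} obtained, for $\beta_1>0$ and $|\nu|<\beta_1\sqrt\mu$, the formula
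\begin{equation}\label{BCS}
d=\mu^{-\beta_1/2}e^{-\frac{\pi\alpha_0}{2\sqrt\mu}}
e^{\frac\pi2\left(\alpha_0h_0-\frac{\alpha_1\nu}{\sqrt\mu}+\alpha_3\right)}
\Bigl(C^*+O\bigl(1/|\log\mu|\bigr)\Bigr).
\end{equation}
Here $-h_0$ is the coefficient of $z^3$ in the third equation, and $C^*$ is a Stokes constant. For two concrete systems, $C^*\neq0$ was verified by a computer-assisted proof in \cite{BCGS23}.

The sharpest result we know of is due to Kristiansen \cite{K26}. He works along the curves $\nu=\sigma\sqrt\mu$, with $|\sigma|<\beta_1$ fixed, and relates the condition $C^*\ne0$ to the non-analyticity of certain invariant curves of the singularity. Under this condition his Theorem 1.1 expresses the splitting through $C^\infty$ functions of $\sqrt\mu$ and gives the remainder $O(\sqrt\mu)$ in \eqref{BCS}. When $C^*=0$, a smooth prefactor could be flat without being zero, so neither result decides whether the connection breaks. In \cite[Remark 1.3]{K26} it is conjectured that there are only two possibilities: either the formal series of the connection converges and $d\equiv0$, or the prefactor vanishes to finite order.

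We show that the prefactor is, up to an invertible factor, an analytic function of $(\mu,\nu)$ in a full neighbourhood of the origin. This gives a formula with a \emph{relative} error for every family \eqref{system}, and it proves the dichotomy.

To state the result we fix the scale of the parameter. By Lemma \ref{equilibria}, $(z_+-z_-)^2/4$ extends to an analytic function $\mu+O_2(\mu,\nu)$. We take this function as the new $\mu$, which preserves the form of \eqref{system}. Then
\[
z_\pm=z_c\pm\delta,\qquad \delta=\sqrt\mu,\qquad z_c=O(|\mu|+\nu^2),
\]
with $z_c$ analytic. From now on $\mu>0$ and $\nu$ are small and otherwise unrelated, and $\beta_1$ is any real number.

Let $\lambda_1^\pm$ be the real eigenvalue at $S_\pm$, and let $\lambda_2^\pm$ be the one close to $i\alpha_0$. We set
\begin{equation}\label{defE}
\rho_\pm=\frac{\lambda_2^\pm}{\lambda_1^\pm},\qquad
E(z)=(z_+-z)^{\rho_+}(z-z_-)^{\rho_-}\,e^{\frac{i\pi}2(\rho_+-\rho_-)},\qquad z_-<z<z_+.
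\end{equation}
We will see that $\omega=\delta(\rho_+-\rho_-)$ and $\kappa=\rho_++\rho_-$ are analytic in $(\mu,\nu)$ at the origin, with
\begin{equation}\label{omegakappa}
\omega=i\alpha_0+(1+i\alpha_1-i\alpha_0h_1)\nu+O(|\mu|+\nu^2),\qquad
\kappa(0,0)=-\beta_1+i(\alpha_3+\alpha_0h_0),
\end{equation}
where $h_1$ is the coefficient of $\nu z^2$ in the third equation.

Since $\rho_\pm$ is not real, there is a unique germ of analytic invariant curve $W_\pm$ at $S_\pm$ tangent to the eigenvector of $\lambda_1^\pm$. For saddle-foci, $W_+$ and $W_-$ are the one-dimensional unstable and stable manifolds. We will see that, continued by the flow, $W_+$ is a graph over $[z_c-\delta/3,z_+]$ and $W_-$ is a graph over $[z_-,z_c+\delta/3]$. We denote by $\Delta(z)\in\R^2$ the first graph minus the second. Thus $d=\|\Delta(0)\|$, in the Euclidean norm.

\begin{mainthm}\label{main1}
For every real analytic family \eqref{system} there is a complex-valued function $C(\mu,\nu)$, analytic in a full neighbourhood of $(0,0)$, such that
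\[
\|\Delta(z)\|=|E(z)|\,|C(\mu,\nu)|\,\Bigl(1+O\bigl(|z-z_c|+\mu+\nu^2\bigr)\Bigr)
\]
uniformly for small $\mu>0$, small $\nu$ and $|z-z_c|\le\sqrt\mu/3$. In particular, for any $L>0$, uniformly in $|\nu|\le L\sqrt\mu$,
\begin{equation}\label{dformula}
d=|E(0)|\,|C(\mu,\nu)|\bigl(1+O(\mu)\bigr)
=\mu^{\frac{\re\kappa}2}e^{-\frac{\pi\im\omega}{2\sqrt\mu}}\,|C(\mu,\nu)|\bigl(1+O(\sqrt\mu)\bigr).
\end{equation}
\end{mainthm}

This is the leading order of the following identity.

\begin{mainthm}\label{main2}
With the same function $C$, for $z=z_c+\delta\xi$ and $-1/3\le\xi\le1/3$,
\begin{equation}\label{identity}
\Delta(z)=\re\Bigl[E(z)\,\bigl(A(\delta,\nu)\,C(\mu,\nu)+B(\delta,\nu)\,\overline{C(\mu,\nu)}\bigr)\,V(\delta,\xi,\nu)\Bigr].
\end{equation}
The scalars $A,B$ and the vector $V\in\C^2$ are $C^\infty$ in $\delta$ up to $\delta=0$, and holomorphic for $|\xi|<2/5$ and $\nu$ in a fixed disc. They have the following properties.
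\begin{enumerate}
\item There is $K$ such that $|\partial_\delta^nA|+|\partial_\delta^nB|+|\partial_\delta^nV|\le K^{n+1}n!^2$ for all $n\ge0$.
\item $A(0,\nu)=1$ and $B(0,\nu)=0$. The vector $V(0,\xi,\nu)$ does not depend on $\xi$ and equals $(1,i)+O(\nu^2)$.
\item The Taylor series at $\delta=0$ of $A$, $B$ and $V(\cdot,0,\nu)$ contain only even powers of $\delta$.
\end{enumerate}
\end{mainthm}

By Taylor's formula, truncating $A$, $B$ and $V$ after $n$ terms leaves a remainder of at most $K^{n+1}n!\,\delta^n$. Optimal truncation therefore gives $\Delta$ with a relative error $O(e^{-c/\delta})$, for some $c>0$.

We say that \emph{the connection persists} if $\Delta\equiv0$. Heteroclinic orbits which make further excursions are not considered here.

\begin{maincor}\label{cor1}
The connection persists if and only if $C(\mu,\nu)=0$. Hence, near the origin, the set of such parameters is empty, a finite union of analytic arcs ending at the origin, or the whole region $\mu>0$. There is one function $\Phi(z,\mu,\nu)$, analytic near $0\in\R^3$, such that for all these parameters the connection is the graph $(x,y)=\Phi(z,\mu,\nu)$.
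\end{maincor}

\begin{maincor}\label{cor2}
Let $\nu=\nu(\delta)$ be real analytic, with $\nu(0)=0$. Along this curve exactly one of the following holds.
\begin{enumerate}
\item $d=0$ for all small $\delta>0$, and the expansion of the connection in powers of $\delta$ converges.
\item There are an integer $n\ge0$ and $C_n>0$ such that $d=\delta^{\,n+\re\kappa}\,e^{-\frac{\pi\alpha_0}{2\delta}}\bigl(C_n+O(\delta)\bigr)$.
\end{enumerate}
\end{maincor}

Corollary \ref{cor2} is the conjecture of \cite{K26}, with one necessary change: the exponent is $\re\kappa(\delta^2,\nu(\delta))$ rather than its limit $-\beta_1$. Freezing the exponent turns $O(\delta)$ into $O(\delta|\log\delta|)$. The example in Section \ref{example} shows that this logarithm does occur, even for $n=0$, so the exponent in \cite[Theorem 1.1]{K26} must also be allowed to vary. The same example shows that every analytic set occurs in Corollary \ref{cor1}, and that the power $n!^2$ in Theorem \ref{main2} is optimal.

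\begin{rmk*}
Formula \eqref{BCS} presupposes that the third equation has no terms in $\nu^2$, $\mu\nu$, $\nu^3$ or $\nu z^2$, a normalization which is made explicit in \cite{K26}. In that case $h_1=0$, and our change of parameter alters $\sqrt\mu$ by $O(\mu^{3/2})$ when $|\nu|\le L\sqrt\mu$. Then \eqref{omegakappa} and \eqref{dformula} give \eqref{BCS}, with $|C(0,0)|=e^{\frac\pi2(\alpha_0h_0+\alpha_3)}C^*$. As for $C^*$, we have no closed expression for $C$ in general.
\end{rmk*}

\begin{rmk*}
For conservative unfoldings $\nu=0$ and $\re\rho_\pm=-1/2$, so that
\[
d=\mu^{-1/2}e^{-\frac{\pi\im\omega}{2\sqrt\mu}}|C(\mu,0)|\bigl(1+O(\mu)\bigr).
\]
Thus the connection persists either for all small $\mu>0$ or for none.
\end{rmk*}

Several ingredients of the proof come from earlier work. Complex time and the linear equation for the difference of the manifolds are used as in \cite{BCS13,Sau01}. Treating the manifolds as graphs over complex $z$, and decoupling that equation along the imaginary axis, follows \cite{K26}. The blow-up in Theorem \ref{prepared} and the slanted domains in Theorem \ref{outer} come from the theory of confluent singularities; see Klime\v s \cite{Kli}, who also proves Gevrey bounds for the formal invariant curve. In that theory, Lambert and Rousseau \cite{LR12} show that the unfolded Stokes matrices of a linear system have summable representatives, and analytic ones in dimension two. Planar saddle-node unfoldings with an analytic centre manifold are studied in \cite{RT18}, and a complete asymptotic series for a splitting of area-preserving maps is given in \cite{GB08}. We also use an iteration of Neishtadt's type \cite{Nei84}, Malgrange's index computation \cite{Mal74}, and modifying terms in the spirit of Moser \cite{Mos67}. The main new step is to show that the splitting equals an invertible matrix applied to the modifying terms, which are analytic in the parameters.

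\section{Sketch of the proof}

In this section we state the intermediate results and deduce from them Theorems \ref{main1} and \ref{main2} and their corollaries. The intermediate results are proved in full in Sections \ref{secprepared}--\ref{secfactor}.

\subsection{Set-up and notation}

We write $\alpha=\alpha_0$ and $\gamma=\alpha/\sqrt2$, and we use the maximum norm $|\cdot|$ in $\C^n$. The letters $K$ and $c$ denote positive constants, independent of the parameters, which may change from line to line. A prime on a function of $z$ denotes $d/dz$.

Let $w=(x-iy,x+iy)$, so that
\[
(x,y)=\TT w:=\tfrac12\bigl(w_1+w_2,\ i(w_1-w_2)\bigr).
\]
Real points are the fixed points of $\iota(w_1,w_2)=(\overline{w_2},\overline{w_1})$, and $\TT\iota w=\overline{\TT w}$. We call a function $v$ with values in $\C^2$ \emph{symmetric} if $v(\bar z)=\iota v(z)$. System \eqref{system} becomes
\[
\dot w=f(w,z),\qquad \dot z=h(w,z),
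\]
where the parameters are omitted. At the origin $D_wf$ equals $M:=\diag(i\alpha,-i\alpha)$. Hence the equation $f=0$ has a unique small solution $w=w_0(z)=O_3(z,\mu,\nu)$.

\begin{lem}\label{equilibria}
In the original parameters, $h(w_0(z),z)=a_0(z)\bigl((z-z_c)^2-\varepsilon\bigr)$. Here $a_0$ is analytic in $(z,\mu,\nu)$ and equals $1$ at the origin, while $z_c=O(|\mu|+\nu^2)$ and $\varepsilon=\mu+O_2(\mu,\nu)$ are analytic in $(\mu,\nu)$.
\end{lem}
\begin{proof}
By the Weierstrass preparation theorem, $h(w_0(z),z)=a_0q$ with $q=z^2-2z_cz+z_c^2-\varepsilon$. At $\mu=\nu=0$, the derivatives of the left side with respect to $\nu$ and $\mu$ are $O(z^2)$ and $-1+O(z^2)$. Since $\partial_\nu q$ and $\partial_\mu q$ have degree at most one in $z$, we get $\partial_\nu q=0$ and $\partial_\mu q|_{z=0}=-1$ there.
\end{proof}

As announced, we rename $\varepsilon$ as $\mu$, and we put
\[
\zeta=z-z_c,\qquad q=\zeta^2-\mu .
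\]

\begin{thm}\label{prepared}
There are vectors $\psi(\zeta)$ and $G(\zeta,v)$, and matrices $P(\zeta)$ and $\Lambda(\zeta)=\diag(\Lambda_1,\Lambda_2)$, holomorphic for $(\zeta,\mu,\nu)$ near $0$ and $|v|<2$, such that every solution of
\begin{equation}\label{eqv0}
q\,v'=\Lambda v+q\,G(\zeta,v)
\end{equation}
gives an invariant graph $w=\psi+q^2Pv$, on which $\dot z/q$ is close to $1$. Moreover:
\begin{enumerate}
\item $P=\mathrm{Id}+O_2(\zeta,\mu,\nu)$, and $\Lambda=M$ at the origin.
\item $\omega$ and $\kappa$ are analytic at the origin and satisfy \eqref{omegakappa}, and $\Lambda_1=\omega+(\kappa-4)\zeta$. That is,
\begin{equation}\label{residues}
\frac{\Lambda_1}{q}=\frac{\rho_+-2}{\zeta-\delta}+\frac{\rho_--2}{\zeta+\delta}.
\end{equation}
\item The graph of $\psi$ passes through $S_\pm$, tangent to the eigenvector of $\lambda_1^\pm$.
\item For real parameters, the equation and the change of variables commute with $(\zeta,v)\mapsto(\bar\zeta,\iota v)$.
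\end{enumerate}
\end{thm}

We embed \eqref{eqv0} in a family with two more parameters $\chi=(\chi_1,\chi_2)$:
\begin{equation}\label{eqv}
q\,v'=\Lambda v+q\bigl(G(\zeta,v)+\chi_1e_1(\zeta)+\chi_2e_2(\zeta)\bigr).
\end{equation}
Here $e_1,e_2$ are symmetric polynomials, bounded by $1$ on the unit disc, which will be chosen in Theorem \ref{factor}. We write $p=(\nu,\chi)\in\C^3$. The original problem is $\chi=0$.

\subsection{Complex parameterizations of the invariant curves}

The difference $D=v^\uns-v^\sta$ of two solutions of \eqref{eqv} satisfies
\begin{equation}\label{eqD}
qD'=(\Lambda+q\,b)D,\qquad b=(b_{jl})=\int_0^1D_vG\bigl(\zeta,v^\sta+s(v^\uns-v^\sta)\bigr)\,ds .
\end{equation}
The line spanned by $(1,k(\zeta))$ is invariant for this linear equation if
\begin{equation}\label{riccati}
q\,k'=(\Lambda_2-\Lambda_1)k+q\bigl(b_{21}+(b_{22}-b_{11})k-b_{12}k^2\bigr).
\end{equation}
Two copies of \eqref{eqv}, together with \eqref{riccati}, form a system for $u=(v^\uns,v^\sta,k)\in\C^5$:
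\begin{equation}\label{equ}
q\,u'=\MM u+N(\zeta,u;\delta^2,p),\qquad \MM=i\alpha\diag(1,-1,1,-1,-2).
\end{equation}
The function $N$ vanishes identically in $u$ when $\zeta$, $\delta$ and $p$ are zero. We can therefore fix a small $r>0$, independent of $e_1,e_2$, such that
\begin{equation}\label{small}
|N|\le\alpha/16,\quad |D_uN|\le\alpha/16\qquad\text{for }|\zeta|,|\delta|,|p|\le2r,\ |u|\le1 .
\end{equation}

We introduce the time $t$ by
\[
\zeta=Z(t)=-\delta\coth(\delta t),
\]
with $Z(t)=-1/t$ if $\delta=0$. Then $q\,d/d\zeta=d/dt$. We use the same letter for a function of $\zeta$ and its composition with $Z$. The set of poles of $Z$ is $\Pi=(i\pi/\delta)\mathbb Z$, or $\Pi=\{0\}$ if $\delta=0$. There is an absolute constant $K_0\ge1$ such that
\begin{align}
|Z(t)|&\le K_0\bigl(\delta+1/\dist(t,\Pi)\bigr)&&\text{for real }\delta\ge0,\label{Z1}\\
|Z(t)|&\le2/|t|&&\text{for complex $\delta$ with }|\delta t|\le1.\label{Z2}
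\end{align}
In the second range $Z$ is holomorphic in $\delta^2$.

For real $\delta\ge0$ we define
\[
\Omega^\uns_R=\{t\in\C:\ \re t<\dist(i\im t,\Pi)-R\},\qquad\Omega^\sta_R=-\Omega^\uns_R .
\]
On these sets $\dist(t,\Pi)\ge R/\sqrt2$. We fix $R\ge2/r$ and $\delta_0\le\min\{r,1/(16R)\}$ such that $|Z|\le r$ on both sets for $0\le\delta<\delta_0$. For $\delta>0$ their intersection contains the square
\[
Q=\Bigl\{t:\ |\re t|+\Bigl|\im t-\frac\pi{2\delta}\Bigr|\le\frac\pi{2\delta}-2R\Bigr\},
\]
whose lower and upper vertices are $t_*=2iR$ and $t^*=i\pi/\delta-2iR$. The map $Z$ is injective on $Q$. It sends the vertical diagonal to the imaginary segment from $\zeta_*=i\delta\cot(2R\delta)$ to $-\zeta_*$. The image of the disc $|\delta t-i\pi/2|\le1/2$, which lies in $Q$, contains the disc $|\zeta|\le2\delta/5$.

\begin{thm}\label{outer}
Let $0\le\delta<\delta_0$ and $|p|<r$.
\begin{enumerate}
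\item Equation \eqref{eqv} has solutions $v^{\uns,\sta}$ on $\Omega_R^{\uns,\sta}$, holomorphic in $(t,p)$ and bounded by $1/4$. For each $R_1\ge R$, they are the only holomorphic solutions on $\Omega^{\uns,\sta}_{R_1}$ bounded by $1$. They are symmetric if $p$ is real, and $i\pi/\delta$-periodic if $\delta>0$.
\item If $\delta>0$, $\chi=0$ and $\nu$ is real, then $w=\psi+q^2Pv^{\uns,\sta}$ parameterize $W_+$ over $-\delta/3\le\zeta\le\delta$ and $W_-$ over $-\delta\le\zeta\le\delta/3$, respectively.
\item If $\delta>0$, the solution $k$ of \eqref{riccati} with $k(t^*)=0$ is defined on $Q$, holomorphic in $(t,p)$ and bounded by $1/4$.
\end{enumerate}
\end{thm}

\subsection{An exact formula for the difference}

Let $u=(v^\uns,v^\sta,k)$ be given by Theorem \ref{outer}, and let $g(\zeta,u)=b_{11}+b_{12}k$. We define
\begin{equation}\label{defs}
\begin{gathered}
\Sigma(\delta,p)=\bigl(D_1(t_*),\,D_2(-t_*)\bigr),\qquad
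I(\delta,p)=\int_0^{\zeta_*}g(\zeta,u(\zeta))\,d\zeta,\\
V(\delta,\xi,p)=2\,\TT P(\delta\xi)\begin{pmatrix}1\\k(\delta\xi)\end{pmatrix}
\exp\int_0^{\delta\xi}g(\zeta,u(\zeta))\,d\zeta,\qquad|\xi|<2/5 .
\end{gathered}
\end{equation}
The vector $\Sigma$ is also defined for $\delta=0$, where it plays the role of the Stokes constant. For real $p$, symmetry gives $\Sigma_2=\overline{\Sigma_1}$.

\begin{thm}\label{exact}
Let $\delta>0$, $\chi=0$ and $\nu$ be real. For $z=z_c+\delta\xi$ with $-1/3\le\xi\le1/3$,
\[
\Delta(z)=\re\bigl[E(z)\,U\,\Sigma_1\,V\bigr],\qquad\text{where}\quad
U(\delta,\nu)=\Bigl(\frac{\sin 2R\delta}{\delta}\Bigr)^{\kappa-4}e^{-2iR\omega-I}.
\]
\end{thm}

\subsection{Study of the dependence on $\delta$}

The functions \eqref{defs} need not be analytic at $\delta=0$, but they are exponentially close to analytic functions on small discs.

\begin{dfn}\label{admissible}
Let $\mathcal U\subset\C^m$ be open. A function $F(\delta,p)$, defined for small $\delta>0$ and $p\in\mathcal U$, is \emph{admissible} if there are $K,c,T_0>0$ such that:
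\begin{enumerate}
\item[(a)] $F$ extends to a bounded holomorphic function on $\{0<|\delta|<c,\ |\arg\delta|<c\}\times\mathcal U$;
\item[(b)] for each $T\ge T_0$ there is a holomorphic function $F_T$ on $\{|\delta|<c/T\}\times\mathcal U$, bounded by $K$, such that $|F-F_T|\le Ke^{-cT}$ for $0<\delta<c/T$.
\end{enumerate}
It is \emph{even admissible} if the $F_T$ can be chosen even in $\delta$.
\end{dfn}

Both classes contain the bounded holomorphic functions of $(\delta^2,p)$, and both are closed under sums, products and exponentials. By Cauchy's estimate they are also closed under differentiation in $p$, on a smaller set $\mathcal U$.

\begin{lem}\label{gevrey}
An admissible function is $C^\infty$ in $\delta$ up to $\delta=0$, with derivatives holomorphic in $p$, and $|\partial_\delta^nF|\le K^{n+1}n!^2$ for all $n\geq0$ on a fixed interval $0\le\delta<\delta_1$. If $F$ is even admissible, its derivatives of odd order vanish at $\delta=0$.
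\end{lem}

\begin{thm}\label{regular}
The functions $\Sigma$, $I$ and $V|_{\xi=0}$ are even admissible for $|p|<r$. The function $V$ is admissible for $|\xi|<2/5$, $|p|<r$. As $\delta\to0$,
\[
\Sigma(\delta,p)\to\Sigma(0,p),\qquad
V(\delta,\xi,p)\to2\,\TT P|_{\zeta=\mu=0}\begin{pmatrix}1\\0\end{pmatrix}=(1,i)+O(\nu^2).
\]
\end{thm}

\subsection{The case of a vanishing Stokes constant}

If $\Sigma(0,0)=0$, the parameters $\chi$ can be adjusted so as to restore the connection, and the adjustment is analytic in $(\mu,\nu)$.

\begin{thm}\label{factor}
Assume that $\Sigma(0,0)=0$. Then $e_1,e_2$ can be chosen so that the following holds.
\begin{enumerate}
\item There are functions $\chi^*(\mu,\nu)$ and $\varphi(\zeta,\mu,\nu)$, holomorphic near the origin, with $\chi^*(0,0)=0$ and $|\varphi|<1$, such that $\varphi$ solves \eqref{eqv} for $\chi=\chi^*$. For real $(\mu,\nu)$, $\chi^*$ is real and $\varphi$ is symmetric.
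\item $\Sigma(\delta,\nu,\chi^*(\delta^2,\nu))=0$ for all small $\delta>0$ and $\nu$.
\item The matrix $D_\chi\Sigma(0,0)$ is invertible.
\end{enumerate}
\end{thm}

\subsection{Asymptotic formula for the splitting distance}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Theta(\delta,\nu)=U(\delta,\nu)\Sigma_1(\delta,\nu,0)$, and take $V$ at $\chi=0$. By Theorem \ref{regular}, $U$ and $\Theta$ are even admissible, and $U(0,\nu)\neq0$. In view of Theorems \ref{exact} and \ref{regular} and Lemma \ref{gevrey}, it is enough to write $\Theta=AC+B\overline C$ for real parameters, with $C$ analytic, $A$ and $B$ even admissible, $A(0,\nu)=1$ and $B(0,\nu)=0$.

If $\Sigma(0,0)\ne0$, then $\Theta(0,0)\ne0$, because $\Sigma_2=\overline{\Sigma_1}$. We take $C(\mu,\nu)=\Theta(0,\nu)$, $A=\Theta/C$ and $B=0$.

If $\Sigma(0,0)=0$, item 2 of Theorem \ref{factor} gives
\[
\Sigma(\delta,\nu,0)=\mathcal K(\delta,\nu)\,\chi^*(\delta^2,\nu),\qquad
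\mathcal K(\delta,\nu)=-\int_0^1D_\chi\Sigma\bigl(\delta,\nu,s\chi^*(\delta^2,\nu)\bigr)\,ds .
\]
The matrix $\mathcal K$ is even admissible for small $\nu$: its approximants are obtained by putting $\Sigma_T$ in place of $\Sigma$. By item 3, $\mathcal K(0,0)$ is invertible. Let
\[
H(\delta,\nu)=\diag\Bigl(U(\delta,\nu),\ \overline{U(\bar\delta,\bar\nu)}\Bigr)\,\mathcal K(\delta,\nu).
\]
This matrix is even admissible, and $H(0,\nu)$ is holomorphic and invertible for small $\nu$. For real parameters its two rows are complex conjugate and $\chi^*$ is real. We define $C$ as the first component of $H(0,\nu)\chi^*(\mu,\nu)$. It is analytic at the origin, and for real parameters
\begin{equation}\label{defC}
\begin{pmatrix}C\\\overline C\end{pmatrix}=H(0,\nu)\chi^*,\qquad
\begin{pmatrix}\Theta\\\overline\Theta\end{pmatrix}=H(\delta,\nu)\chi^*
=H(\delta,\nu)H(0,\nu)^{-1}\begin{pmatrix}C\\\overline C\end{pmatrix}.
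\end{equation}
We take for $(A,B)$ the first row of $H(\delta,\nu)H(0,\nu)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, $A=1+O(\mu)$, $B=O(\mu)$ and $V(\delta,0,\nu)=(1,i)+O(\mu+\nu^2)$. For $|\xi|<2/5$, $V$ differs by $O(\delta)$ from a function independent of $\xi$. Hence $\partial_\xi V=O(\delta)$ for $|\xi|\le1/3$, and \eqref{identity} becomes
\[
\Delta(z)=\re\bigl[E(z)\,C\,(1,i)\bigr]+|E(z)|\,|C|\,O\bigl(\delta|\xi|+\mu+\nu^2\bigr).
\]
The first term has norm $|E(z)||C|$, which proves the first claim.

If $|\nu|\le L\delta$, then $z_c=O(\mu)$, so we may take $z=0$. Also $\rho_\pm=\kappa/2\pm\omega/(2\delta)$ has bounded real part, by \eqref{omegakappa}. Since $|z_\pm|=\delta(1+O(\delta))$, we obtain $|E(0)|=\delta^{\re\kappa}e^{-\pi\im\omega/(2\delta)}(1+O(\delta))$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
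By Theorem \ref{main1}, the connection persists exactly on the zero set of the real analytic function $|C|^2$. The three cases in Corollary \ref{cor1} are those of a germ of real analytic set in the plane. If $C(0,0)\neq0$ there is nothing else to prove. Otherwise \eqref{defC} shows that $C=0$ is equivalent to $\chi^*=0$. For such parameters $\varphi$ solves \eqref{eqv0}. The graph of $\Phi=\TT(\psi+q^2P\varphi)$ is then an analytic invariant curve through $S_\pm$ with the tangents of $W_\pm$, so it contains the connection.

Now consider the analytic function $\delta\mapsto C(\delta^2,\nu(\delta))$. If it vanishes identically, the connection is the graph of $\Phi(z,\delta^2,\nu(\delta))$. Its expansion in $\delta$ converges, whether $z$ or $z/\delta$ is kept fixed. If not, this function has a zero of some finite order $n\ge0$. Item 2 then follows from \eqref{dformula}, because $(\im\omega-\alpha_0)/\delta$ is analytic in $\delta$ along the curve.
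\end{proof}

\subsection{An example}\label{example}

Let $\beta(\mu,\nu)$ be real analytic with $\beta(0,0)=\beta_1>0$, and let $\widetilde C(\mu,\nu)$ be any complex-valued analytic germ. The system
\[
\dot w_1=(i\alpha+\nu-\beta z)w_1+\widetilde C\,(z^2-\mu)^3,\qquad\dot z=z^2-\mu,\qquad w_1=x-iy,
\]
has the form \eqref{system}, with $z_c=0$, $\omega=i\alpha+\nu$ and $\kappa=-\beta$. When $\re\rho_\pm<0$, variation of constants gives the difference of the values of $w_1$ at $z=0$:
\[
-\widetilde C\,\delta^{\kappa}\int_{-\delta}^{\delta}(\delta-z)^{2-\rho_+}(\delta+z)^{2-\rho_-}dz
=-\widetilde C\,\delta^{-\beta}(2\delta)^{5+\beta}\,\frac{\Gamma(3-\rho_+)\Gamma(3-\rho_-)}{\Gamma(6+\beta)} .
\]
By analyticity, the right side is valid for all small $\nu$. This has three consequences.

First, the connection persists exactly where $\widetilde C=0$. So every germ of real analytic set occurs in Corollary \ref{cor1}.

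Second, take $\widetilde C=1$, $\beta=\beta_1+\nu$ and $\nu=\sigma\delta$ with $\sigma\ne0$. By Stirling's formula, $d$ is a positive constant times
\[
\delta^{-\beta_1}e^{-\frac{\pi\alpha}{2\delta}}\bigl(1-\sigma\delta\log\delta+O(\delta)\bigr).
\]
So the exponent in Corollary \ref{cor2} cannot be frozen.

Third, take $\widetilde C=1$, $\nu=0$ and a constant $\beta\notin\mathbb Z$. Then $E(0)$ is real and positive. By Stirling's series, for $n\ge1$ the coefficient of $\delta^{2n}$ in the expansion of $\log(d/E(0))$ is
\[
(-1)^{n+1}\Bigl(\frac2\alpha\Bigr)^{2n}\frac{\mathrm B_{2n+1}(3+\beta/2)}{n(2n+1)},
\]
where $\mathrm B_m$ are the Bernoulli polynomials. As $n\to\infty$,
\[
|\mathrm B_{2n+1}(3+\beta/2)|\sim2(2n+1)!\,(2\pi)^{-2n-1}|\sin\pi\beta| .
\]
Gevrey classes are closed under products and under logarithms of non-vanishing functions. Hence $n!^2$ cannot be replaced in Theorem \ref{main2} by $n!^s$ with $s<2$.

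\section{Proof of Theorem \ref{prepared}}\label{secprepared}

We first substitute $w=w_0+q\tilde v$. By Lemma \ref{equilibria}, $f=qf_1$ and $h=qa$, where
\[
f_1=\int_0^1D_wf(w_0+sq\tilde v,z)\,\tilde v\,ds,\qquad
a=a_0+\int_0^1D_wh(w_0+sq\tilde v,z)\,\tilde v\,ds .
\]
At $z=\mu=\nu=0$ we have $f_1=M\tilde v$ and $a=1$. The invariance equation $hw'=f$ becomes
\[
q\tilde v'=F(z,\tilde v):=f_1/a-q'\tilde v-w_0' .
\]
At the origin $D_{\tilde v}F=M$, and $F(z,0)=-w_0'=O_2$, where in this section $O_2=O_2(z,\mu,\nu)$. So $F=0$ has a unique small solution $\tilde v=\phi_1(z)=O_2$. Let $J(z)=D_{\tilde v}F(z,\phi_1(z))$. Then
\begin{equation}\label{J}
J=a_0^{-1}D_wf(w_0,z)-q'\,\mathrm{Id}+O_2 .
\end{equation}
By \eqref{system}, $J$ is diagonal up to $O_2$, and its eigenvalues are distinct. Hence there is a unique holomorphic matrix $P=\mathrm{Id}+O_2$, with ones on the diagonal, such that $P^{-1}JP$ is diagonal.

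Next we substitute $\tilde v=\phi_1+q\hat v$. We have $F(z,\phi_1+q\hat v)=qJ\hat v+q^2F_2(z,\hat v)$, where $F_2$ is holomorphic on any given ball in $\hat v$ if $(z,\mu,\nu)$ is small enough. Thus
\[
q\hat v'=(J-q')\hat v-\phi_1'+qF_2 .
\]
Finally we put $\hat v=\phi_2+Pv$, with $\phi_2=(J-q')^{-1}\phi_1'$, and obtain
\[
qv'=(P^{-1}JP-q')v+qP^{-1}\bigl(F_2-\phi_2'-P'v\bigr).
\]
Let $\Lambda$ be the remainder of the Weierstrass division of $P^{-1}JP-q'$ by $q$. It is diagonal and affine in $\zeta$. Absorbing the quotient in $G$ gives \eqref{eqv0}, with $\psi=w_0+q\phi_1+q^2\phi_2$ and $\dot z/q=a$. This proves item 1. Each of the objects above is uniquely determined, so each respects the real structure. This proves item 4.

For items 2 and 3, let $\mu>0$, let $\nu$ be real, and evaluate at $z=z_\pm$, where $q=0$ and $q'=\pm2\delta$. Put $n=w_0'+q'\tilde v$. Differentiating the identities $f(w_0,z)=0$ and $h(w_0,z)=a_0q$, we see that the Jacobian matrix at $S_\pm$ maps $(n,1)$ to $q'\cdot(f_1,a)$. So it acts on slopes by $\mathcal P(n)=f_1/a$, and $F=\mathcal P(n)-n$.

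It follows that $\psi'=w_0'+q'\phi_1$ is a fixed point of $\mathcal P$. Thus $(\psi',1)$ is an eigenvector, with the real eigenvalue $q'a=\lambda_1^\pm$. This is item 3. At such a fixed point, the eigenvalues of $D\mathcal P$ are the other two eigenvalues divided by $\lambda_1^\pm$, namely $\rho_\pm$ and $\overline{\rho_\pm}$. Since $J=q'(D\mathcal P-\mathrm{Id})$, the eigenvalue of $J-q'$ close to $i\alpha$ is
\[
\Lambda_1(\pm\delta)=\pm2\delta(\rho_\pm-2).
\]
This gives \eqref{residues} and $\Lambda_1=\omega+(\kappa-4)\zeta$. In particular $\omega$ and $\kappa$ extend analytically to the origin.

For $\mu=0$ we have $q=\zeta^2$, $z=\zeta+O(\nu^2)$ and $a_0=1-h_0z+h_1\nu+O_2$. Then \eqref{J} yields
\[
\omega+\kappa\zeta=\frac{\nu-\beta_1\zeta+i(\alpha_0+\alpha_1\nu+\alpha_3\zeta)}{1-h_0\zeta+h_1\nu}+O_2,
\]
and \eqref{omegakappa} follows. \qed

\section{Proof of Theorem \ref{outer}}\label{secouter}

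For later use, we note that this section only needs \eqref{small} with $\alpha/8$ in place of $\alpha/16$. Observe that $\alpha/8\le\gamma/4$.

We treat $v^\uns$; the stable case is the same with opposite directions. Write \eqref{eqv} as $dv_j/dt=m_jv_j+N_j(Z(t),v)$, with $m_1=i\alpha$ and $m_2=-i\alpha$. Let $\tau_1=e^{-3\pi i/4}$ and $\tau_2=e^{3\pi i/4}$, so that $\re(m_j\tau_j)=\gamma$. The function $\dist(\cdot,\Pi)$ is $1$-Lipschitz, so $\Omega^\uns_{R_1}$ is invariant under $t\mapsto t+s\tau_j$ for $s\ge0$. A holomorphic function on $\Omega_{R_1}^\uns$ bounded by $1$ is therefore a solution if and only if
\[
v_j(t)=-\tau_j\int_0^\infty e^{-m_j\tau_js}N_j\bigl(Z(t+s\tau_j),v(t+s\tau_j)\bigr)\,ds,\qquad j=1,2 .
\]
In the supremum norm, the right side maps the closed unit ball into the ball of radius $1/4$ and has Lipschitz constant at most $1/4$. This gives existence, uniqueness and holomorphic dependence on $p$. Symmetry and periodicity follow from uniqueness.

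For $\delta>0$ we have $Z=\delta(1+e^{2\delta t})/(1-e^{2\delta t})$. By periodicity, $v^\uns$ is a bounded holomorphic function of $\zeta\in Z(\Omega_R^\uns)$. This set contains a punctured neighbourhood of $\zeta=\delta$, so $v^\uns$ extends to that point. It also contains $[-\delta/3,\delta)$, because $Z(s+i\pi/(2\delta))=-\delta\tanh\delta s$. By Theorem \ref{prepared}, for $\chi=0$ and real $\nu$ the graph of $\psi+q^2Pv^\uns$ is a real analytic invariant curve through $S_+$, with the tangent of $W_+$. On it $\dot z<0$ for $-\delta/3\le\zeta<\delta$. This proves item 2.

For item 3 we allow any initial value $k(t^*)=k^*$ with $|k^*|\le1/4$. The integral equation is
\begin{equation}\label{intk}
k(t)=e^{-2i\alpha(t-t^*)}k^*+\int_{t^*}^te^{-2i\alpha(t-\tau)}N_5\bigl(Z(\tau),v^\uns(\tau),v^\sta(\tau),k(\tau)\bigr)\,d\tau,
\end{equation}
along the straight segment. For $t\in Q$ this segment lies in $Q$, and $\im(t-\tau)\le-|t-\tau|/\sqrt2$ on it. So the kernel is bounded by $e^{-2\gamma|t-\tau|}$. The right side is then a contraction on the unit ball of functions continuous on $Q$ and holomorphic inside, and its fixed point satisfies $|k|\le|k^*|+1/4$. \qed

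\section{Proof of Theorem \ref{exact}}

By \eqref{riccati}, the function
\[
Y(\zeta)=\begin{pmatrix}1\\k(\zeta)\end{pmatrix}\exp\int_{\zeta_*}^\zeta\Bigl(\frac{\Lambda_1}q+g\Bigr)d\zeta
\]
solves \eqref{eqD} on $Z(Q)$. This set is invariant under conjugation, and by symmetry $\widetilde Y(\zeta)=\iota Y(\bar\zeta)$ is another solution. Since $k$ vanishes at $\zeta=-\zeta_*=\overline{\zeta_*}$, we have
\[
Y_1(\zeta_*)=1,\quad Y_2(-\zeta_*)=0,\qquad\widetilde Y_1(\zeta_*)=0,\quad\widetilde Y_2(-\zeta_*)=1 .
\]
So $Y$ and $\widetilde Y$ form a basis of solutions, and the coordinates of $D$ in it are $D_1(\zeta_*)=\Sigma_1$ and $D_2(-\zeta_*)=\Sigma_2=\overline{\Sigma_1}$. For real $\zeta$ this means $D=\Sigma_1Y+\iota(\Sigma_1Y)$, and therefore
\begin{equation}\label{DeltaY}
\Delta=q^2\,\TT PD=2\re\bigl[\Sigma_1\,q^2\,\TT PY\bigr].
\end{equation}

We integrate from $\zeta_*$ to $0$ along the imaginary axis, and then along the real axis. On this path $\re(\delta\pm\zeta)>0$. By \eqref{residues}, with principal branches,
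\[
q^2\exp\int_{\zeta_*}^\zeta\frac{\Lambda_1}q\,d\zeta
=(\delta-\zeta)^{\rho_+}(\delta+\zeta)^{\rho_-}(\delta-\zeta_*)^{2-\rho_+}(\delta+\zeta_*)^{2-\rho_-}.
\]
Moreover
\[
\delta\pm\zeta_*=\frac{\delta}{\sin2R\delta}\,e^{\pm i(\pi/2-2R\delta)} .
\]
Hence the product of the last two factors is
\[
\Bigl(\frac{\sin2R\delta}\delta\Bigr)^{\kappa-4}e^{-2iR\omega}\,e^{\frac{i\pi}2(\rho_+-\rho_-)} .
\]
Finally, $\int_{\zeta_*}^\zeta g=-I+\int_0^\zeta g$. Substituting these expressions in \eqref{DeltaY} gives the theorem. \qed

\section{Proof of Theorem \ref{regular}}\label{secregular}

We first prove Lemma \ref{gevrey} and two technical lemmas. Then we check conditions (b) and (a) of Definition \ref{admissible}, in that order.

\subsection{Technical lemmas}

\begin{proof}[Proof of Lemma \ref{gevrey}]
We use the two-constants theorem \cite[Section 4.3]{Ran95} in a slit disc, in the following form. There is an absolute constant $\vartheta\in(0,1)$ such that, if a holomorphic function is bounded by $K$ on a disc and by $K\epsilon\le K$ on one radius, then it is bounded by $K\epsilon^\vartheta$ on the concentric disc of half the size.

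Let $c$ and $T_0$ be as in Definition \ref{admissible}; we may assume $c\le1\le T_0$. Put $T_j=2^jT_0$, $F^{[0]}=F_{T_0}$ and $F^{[j]}=F_{T_j}-F_{T_{j-1}}$. For $j\geq1$, the function $F^{[j]}$ is bounded on $|\delta|<c/T_j$ and is $O(e^{-cT_j/2})$ on the positive radius. Hence $|F^{[j]}|\le Ke^{-2c'T_j}$ on $|\delta|\le c/(2T_j)$, for some $c'>0$. By Cauchy's estimate and the inequality $T^ne^{-c'T}\le n!/c'^n$,
\[
|\partial_\delta^nF^{[j]}|\le K^{n+1}n!^2e^{-c'T_j}\qquad\text{for }|\delta|\le c/(4T_j).
\]

Given a small $\delta>0$, choose $l$ such that $c/(8T_l)<\delta\le c/(4T_l)$. By (a) and (b), $F-F_{T_l}$ is holomorphic and bounded on the disc of centre $\delta$ and radius $c\delta/2$. It is $O(e^{-cT_l})$ on the real diameter. The radius is comparable to $1/T_l$, so the same argument gives
\[
|\partial_\delta^n(F-F_{T_l})(\delta)|\le K^{n+1}n!^2e^{-c'T_l}.
\]
Since $F=\sum_{j\le l}F^{[j]}+(F-F_{T_l})$, the bound on the derivatives follows. As $\delta\to0$, $\partial_\delta^nF$ tends to $\sum_j\partial_\delta^nF^{[j]}(0,p)$, uniformly in $p$. In the even case this sum is zero for odd $n$.
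\end{proof}

Along a non-horizontal line in the $t$-plane, equations \eqref{eqv} and \eqref{equ} are hyperbolic. The next lemma applies to both.

\begin{lem}\label{bvp}
On the segment $t=t_0+se^{i\theta}$, with $s_0\le s\le s_1$ and $\pi/4\le\theta\le3\pi/4$, consider
\[
du/dt=i\diag(n_j)\,u+\NN(t,u),
\]
where the $n_j$ are real and $|n_j|\ge\alpha$. Assume that $\NN$ is continuous, holomorphic in $u$, and that $|\NN|,|D_u\NN|\le\alpha/8$ for $|u|\le1$. Split $u=(u_+,u_-)$ according to the sign of $n_j$.
\begin{enumerate}
\item Given $u_+(s_0)$ and $u_-(s_1)$ of norm at most $\varrho\le1/2$, there is a unique solution bounded by $1$. It is bounded by $\varrho+1/4$. It is holomorphic in any parameters in which $\NN$ and the data are holomorphic.
\item Let $u$ be a solution, and let $\tilde u$ satisfy the equation up to an error of norm at most $\epsilon$. If both are bounded by $1$, then $|u-\tilde u|(s)\le2W(s)$, where
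\[
W(s)=|u_+-\tilde u_+|(s_0)\,e^{-\gamma(s-s_0)/2}+|u_--\tilde u_-|(s_1)\,e^{-\gamma(s_1-s)/2}+\epsilon/\gamma .
\]
\end{enumerate}
\end{lem}
\begin{proof}
We apply variation of constants, from $s_0$ for $u_+$ and from $s_1$ for $u_-$. The kernels are bounded by $e^{-\gamma|s-s'|}$. Since $\alpha/8\le\gamma/4$, the integral term has norm and Lipschitz constant at most $1/4$ on the unit ball. This gives item 1.

For item 2 we may assume $\epsilon>0$. Let $m=\sup|u-\tilde u|/W$. We have $W(s')\le e^{\gamma|s-s'|/2}W(s)$. Subtracting the two integral equations gives $m\le1+(\gamma/4)(2/\gamma)m$, so $m\le2$.
\end{proof}

\begin{lem}\label{quasi}
For every small $\ell>0$ there is a function $\hat u(\zeta;\delta^2,p)$, holomorphic and bounded by $1/8$ for $|\zeta|<\ell$, $|\delta|<\ell$, $|p|<r$, which satisfies \eqref{equ} up to an error of norm at most $Ke^{-c/\ell}$.
\end{lem}
\begin{proof}
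Let $n=\lfloor\alpha/(20\ell)\rfloor$, and let $\mathcal D_j$ be the disc $|\zeta|<2\ell-j\ell/n$, for $0\le j\le n$. On these discs $|q|\le5\ell^2$. Define
\[
u^{(0)}=0,\qquad u^{(j+1)}=\MM^{-1}\bigl(q\,(u^{(j)})'-N(\zeta,u^{(j)})\bigr),\qquad
d_j=\sup_{\mathcal D_j}|u^{(j+1)}-u^{(j)}| .
\]
By \eqref{small}, $d_0\le1/16$. As long as the iterates are bounded by $1$, Cauchy's estimate gives
\[
d_j\le\Bigl(\frac{5\ell n}\alpha+\frac1{16}\Bigr)d_{j-1}\le\frac12d_{j-1}.
\]
By induction, $d_j\le2^{-j}/16$ and $|u^{(j+1)}|\le1/8$ on $\mathcal D_j$, for all $j\le n$. We take $\hat u=u^{(n)}$. Its error is $\MM(u^{(n+1)}-u^{(n)})=O(2^{-n})$ on $\mathcal D_n$.
\end{proof}

\subsection{Holomorphic approximations}

Let $T\ge4R$ be large, and let $\delta$ be complex with $|\delta|<1/(4T)$. The approximations will be defined for all such $\delta$. They are compared with the true solutions only for real $\delta$.

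\emph{The values at $\pm t_*$.} Consider the segment $t=t_*+se^{i\pi/4}$, $|s|\le T$. On it $\sqrt2R\le|t|\le2T$. By \eqref{Z2}, $|Z|\le r$ there, and $Z$ is holomorphic in $\delta^2$. Let $v_T^\uns$ be the solution of \eqref{eqv} on this segment given by Lemma \ref{bvp} with zero data. It is holomorphic in $(\delta^2,p)$ and bounded by $1/4$.

For real $\delta\ge0$ the segment lies in $\Omega_R^\uns$, because on it $\dist(i\im t,\Pi)=|\im t|\ge\re t+2R$. Item 2 of Lemma \ref{bvp} gives
\begin{equation}\label{endpoints}
|v^\uns(t_*)-v^\uns_T(t_*)|\le Ke^{-\gamma T/2}.
\end{equation}
The same argument applies to $v^\sta(-t_*)$, and, with the direction $e^{3\pi i/4}$, to $v^\sta(t_*)$ and $v^\uns(-t_*)$. We obtain even approximants $\Sigma_T$ of $\Sigma$. The estimate includes $\delta=0$. Letting first $\delta\to0$ and then $T\to\infty$, we find $\Sigma(\delta,p)\to\Sigma(0,p)$.

\emph{The part of the diagonal near $t_*$.} On the segment $t=is$, $2R\le s\le2T$, we apply Lemma \ref{bvp} to \eqref{equ}. Here $u_+=(v_1^\uns,v_1^\sta)$. As data we take the approximations of $u_+(t_*)$ just constructed, and $u_-=0$ at $s=2T$. The solution $u_T$ is holomorphic in $(\delta^2,p)$ and bounded by $1/2$. For real $\delta>0$ the segment lies in $Q$. By \eqref{endpoints} and item 2 of the lemma,
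\begin{equation}\label{near}
|u(is)-u_T(is)|\le Ke^{-cT},\qquad2R\le s\le T .
\end{equation}

\emph{The central part of $Q$.} Let $\hat u$ be given by Lemma \ref{quasi} with $\ell=4K_0/T$, and let $\delta>0$ be real. Suppose that
\begin{equation}\label{central}
t=is\ \text{ with }\ T\le s\le\frac\pi{2\delta},\qquad\text{or}\qquad\Bigl|\delta t-\frac{i\pi}2\Bigr|\le\frac12 .
\end{equation}
Since $2R\le T/2\le1/(8\delta)$, the segment $t+i[-T/2,T/2]$ lies in $Q$, at distance at least $T/2$ from $\Pi$. By \eqref{Z1}, $|Z|<\ell$ on it. We apply item 2 of Lemma \ref{bvp} to $u$ and $\hat u\circ Z$ on this segment, and evaluate at its midpoint:
\begin{equation}\label{far}
|u(t)-\hat u(Z(t))|\le Ke^{-cT}\qquad\text{for $t$ as in \eqref{central}}.
\end{equation}

\emph{The approximants of $I$ and $V$.} By \eqref{Z2}, $|Z(iT)|<\ell$ also for complex $\delta$. So we can define
\[
I_T=\int_0^{Z(iT)}g(\zeta,\hat u(\zeta))\,d\zeta+\int_{iT}^{t_*}g(Z(t),u_T(t))\,\frac{dZ}{dt}\,dt .
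\]
This function is holomorphic in $(\delta^2,p)$. It is bounded independently of $T$, since $|dZ/dt|=|Z^2-\delta^2|\le5/|t|^2$ in the second integral. By \eqref{near} and \eqref{far}, $|I-I_T|\le Ke^{-cT}$ for real $\delta>0$.

We define $V_T$ by replacing $u$ with $\hat u$ in \eqref{defs}. It is a bounded holomorphic function of $(\delta\xi,\delta^2,p)$, so it is even in $\delta$ when $\xi=0$. By \eqref{far}, $|V-V_T|\le Ke^{-cT}$ for real $\delta>0$. Condition (b) is now proved for all three functions.

At $\zeta=\delta=0$ we have $q=0$, so the error of $\hat u$ in \eqref{riccati} is, up to sign, $(\Lambda_2-\Lambda_1)\hat u_5$. Hence $\hat u_5=O(e^{-cT})$ at that point. Letting $\delta\to0$ and then $T\to\infty$ gives the stated limit of $V$. It equals $(1,i)+O(\nu^2)$ by item 1 of Theorem \ref{prepared}.

\subsection{End of the proof of Theorem \ref{regular}}

It remains to check condition (a). We fix a small real $\delta>0$, and keep $Z$, $\Omega_R^{\uns,\sta}$, $Q$ and $t^*$ attached to this value. For real $\eta$ close to $1$, let $u^\eta$ be the solution given by Theorem \ref{outer} for the parameter $\eta\delta$. Then $t\mapsto u^\eta(t/\eta)$ solves
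\begin{equation}\label{scaled}
\frac{d\tilde u}{dt}=\MM\tilde u+\Bigl[(\eta^{-1}-1)\MM\tilde u+\eta^{-1}N\bigl(\eta Z(t),\tilde u;\eta^2\delta^2,p\bigr)\Bigr].
\end{equation}
Now let $\eta$ be complex, with $|\eta-1|<c_0$. If $c_0$ is small, independently of $\delta$, the bracket and its derivative in $\tilde u$ are bounded by $\alpha/8$. So the construction of Section \ref{secouter} applies to \eqref{scaled}. It gives functions $\tilde v^{\uns,\sta}$ on $\Omega^{\uns,\sta}_R$, holomorphic in $(t,\eta,p)$ and bounded by $1/4$.

Let $\tilde k$ solve the last equation of \eqref{scaled} and vanish at $i\pi/\delta-2iR\eta$. This point is within $2Rc_0$ of $t^*$. The $R/2$-neighbourhood of $Q$ lies in $\Omega_R^\uns\cap\Omega_R^\sta$, and there $|d\tilde k/dt|\le3\alpha$ as long as $|\tilde k|\le1$. For small $c_0$, therefore, $\tilde k(t^*)$ is holomorphic in $(\eta,p)$ and bounded by $1/4$. By the argument for \eqref{intk}, $\tilde k$ extends to $Q$ with $|\tilde k|\le1/2$. It then extends to the disc $|t-t_*|\le2Rc_0$ with $|\tilde k|\le1$.

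For real $\eta$, uniqueness on $\Omega_{2R}^{\uns,\sta}$ and analytic continuation show that $\tilde u=(\tilde v^\uns,\tilde v^\sta,\tilde k)$ coincides with $u^\eta(t/\eta)$. Consequently
\begin{align*}
\Sigma(\eta\delta,p)&=\bigl((\tilde v_1^\uns-\tilde v_1^\sta)(\eta t_*),\ (\tilde v_2^\uns-\tilde v_2^\sta)(-\eta t_*)\bigr),\\
I(\eta\delta,p)&=\int_{i\pi/(2\delta)}^{\eta t_*}g\bigl(\eta Z(t),\tilde u(t)\bigr)\,\eta\frac{dZ}{dt}\,dt ,
\end{align*}
where $g$ is taken at $\mu=\eta^2\delta^2$. The path follows the diagonal of $Q$ and then the segment $[t_*,\eta t_*]$, and its image under $Z$ has bounded length. In the same way $V(\eta\delta,\xi,p)$ is expressed through the values of $\tilde u$ on $|\delta t-i\pi/2|\le1/2$.

These expressions are holomorphic and uniformly bounded for $|\eta-1|<c_0$. So $\Sigma$, $I$ and $V$ extend to the disc of centre $\delta$ and radius $c_0\delta$. Two such extensions agree on the intersection of their discs, because they agree on its real points. The discs cover a sector, and (a) follows. \qed

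\section{Proof of Theorem \ref{factor}}\label{secfactor}

We begin with two observations about $\delta=0$. In this case $\Omega_R^\uns\cup\Omega_R^\sta$ contains $\{|t|>R\}$. The intersection $\Omega_R^\uns\cap\Omega_R^\sta$ has two components, which contain the half-lines $\pm i[2R,\infty)$.

\begin{lem}\label{glue}
Let $\delta=0$.
\begin{enumerate}
\item $|v^\uns(is)-v^\sta(is)|\le2|\Sigma(0,p)|$ for real $s$ with $|s|\ge2R$.
\item If two bounded holomorphic functions on $\Omega_R^\uns$ and $\Omega_R^\sta$ agree on both half-lines, they define a holomorphic function of $\zeta=-1/t$ on the disc $|\zeta|<1/R$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply item 2 of Lemma \ref{bvp} to $v^\uns$ and $v^\sta$ on $i[2R,T]$ and on $i[-T,-2R]$, and let $T\to\infty$. The boundary terms that remain are those of $D_1(t_*)$ and $D_2(-t_*)$. This gives item 1. Item 2 follows from the identity theorem and Riemann's theorem on removable singularities.
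\end{proof}

Assume now that $\Sigma(0,0)=0$. By Lemma \ref{glue}, for $\delta=0$ and $p=0$ the functions $v^\uns$ and $v^\sta$ define a symmetric holomorphic solution $\varphi_0$ of \eqref{eqv0} on $|\zeta|<1/R$, bounded by $1/4$.

Let $\mathcal Y$ be the Banach space of $\C^2$-valued functions continuous on $|\zeta|\le1/(2R)$ and holomorphic inside, with the supremum norm. Let $\mathcal X=\{\varphi\in\mathcal Y:\varphi'\in\mathcal Y\}$, with the norm $\sup|\varphi|+\sup|\varphi'|$. The linearization of \eqref{eqv0} at $\varphi_0$, for $\mu=\nu=0$, is
\[
\LL:\mathcal X\to\mathcal Y,\qquad
\LL\varphi=\zeta^2\varphi'-\Lambda\varphi-\zeta^2D_vG(\zeta,\varphi_0)\varphi .
\]

\begin{lem}\label{fredholm}
The operator $\LL$ is injective, and its range is closed and has codimension two. There are symmetric polynomials $e_1,e_2$, bounded by $1$ on the unit disc, such that $\zeta^2e_1$ and $\zeta^2e_2$ span a complement of the range.
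\end{lem}
\begin{proof}
Differentiation maps $\mathcal X$ onto $\mathcal Y$ with a two-dimensional kernel. Multiplication by $\zeta^2$ is injective on $\mathcal Y$, with closed range of codimension four. So $\zeta^2d/d\zeta$ is Fredholm of index $-2$. The other terms of $\LL$ are compact, by the Arzel\`a--Ascoli theorem, so $\LL$ is also Fredholm of index $-2$. If $\varphi=\zeta^n\mathbf a+O(\zeta^{n+1})$ with $\mathbf a\neq0$, then $\LL\varphi=-\zeta^nM\mathbf a+O(\zeta^{n+1})\ne0$. Thus $\LL$ is injective.

Modulo $\zeta^2\mathcal Y$ we have $\LL\varphi\equiv-\Lambda\varphi$, and $\Lambda(0)=M$ is invertible. Hence $\LL\mathcal X+\zeta^2\mathcal Y=\mathcal Y$. Polynomials are dense in $\mathcal Y$, so the classes of $\zeta^2e$, with $e$ a polynomial, fill the two-dimensional space $\mathcal Y/\LL\mathcal X$. Every polynomial is a complex linear combination of two symmetric ones. So two symmetric polynomials give a basis of the quotient, and we multiply them by a small positive constant.
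\end{proof}

\begin{proof}[End of the proof of Theorem \ref{factor}]
With this choice of $e_1,e_2$, consider
\[
\mathcal F(\varphi,\chi;\mu,\nu)=q\varphi'-\Lambda\varphi-q\bigl(G(\zeta,\varphi)+\chi_1e_1+\chi_2e_2\bigr).
\]
This is a holomorphic map from a neighbourhood of $(\varphi_0,0;0,0)$ in $\mathcal X\times\C^2\times\C^2$ to $\mathcal Y$, and it vanishes at that point. Its derivative there with respect to $(\varphi,\chi)$ is
\[
(\hat\varphi,\hat\chi)\longmapsto\LL\hat\varphi-\zeta^2(\hat\chi_1e_1+\hat\chi_2e_2),
\]
which is an isomorphism by Lemma \ref{fredholm}. The implicit function theorem gives a locally unique solution $(\varphi,\chi^*)$ of $\mathcal F=0$, holomorphic in $(\mu,\nu)$ near $(0,0)$, with $|\varphi|<1$. For real $(\mu,\nu)$, the pair $(\iota\varphi(\bar\zeta),\overline{\chi^*})$ is also a solution close to $(\varphi_0,0)$, so it is the same one. This proves item 1.

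By \eqref{Z1}, we can fix $R_1\ge R$ such that $|Z|<1/(2R)$ on $\Omega^{\uns}_{R_1}$ and $\Omega^{\sta}_{R_1}$ for all small $\delta>0$. For $\chi=\chi^*(\delta^2,\nu)$, the function $\varphi\circ Z$ is a solution bounded by $1$ on both sets. By the uniqueness in Theorem \ref{outer}, it equals $v^\uns$ on the first and $v^\sta$ on the second. For small $\delta$ both sets contain the centre of $Q$. So $D$ vanishes near that point, and hence on $Q$. By periodicity $D(-t_*)=D(t^*)=0$ as well. This proves item 2.

Finally, let $\hat\chi\in\C^2$ be in the kernel of $D_\chi\Sigma(0,0)$. Take $\delta=\nu=0$ and $\chi=\eta\hat\chi$, so that $\Sigma=O(\eta^2)$. Let $\hat v^{\uns,\sta}=\partial_\eta v^{\uns,\sta}|_{\eta=0}$. These functions are bounded on $\Omega_R^{\uns,\sta}$, by Cauchy's estimate in $\eta$. By item 1 of Lemma \ref{glue}, $v^\uns-v^\sta=O(\eta^2)$ on both half-lines, so $\hat v^\uns=\hat v^\sta$ there. By item 2 of that lemma they define a function $\hat\varphi\in\mathcal X$. Differentiating \eqref{eqv} with respect to $\eta$ gives
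\[
\LL\hat\varphi=\zeta^2(\hat\chi_1e_1+\hat\chi_2e_2).
\]
By Lemma \ref{fredholm}, $\hat\chi=0$. This proves item 3.
\end{proof}

\end{document}
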